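\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\title{Iterated nonclassical symmetry search and reduction of the\\ Bogoyavlenskii--Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all nonclassical point symmetries of the Bogoyavlenskii--Kadomtsev--Petviashvili equation in $2+1$ dimensions. Besides the Lie symmetries, there are exactly four families. One of them reduces the equation to the master-symmetry flow of the Korteweg--de Vries equation, and its Lax pair to a nonisospectral problem in $1+1$ dimensions. We then repeat the search for the stationary equation and classify its nonclassical symmetries with nonzero $y$-component. Their reductions include each of the first five Painlev\'e equations.
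\end{abstract}

\section{Introduction}

A vector field that preserves a partial differential equation singles out solutions that depend on one variable fewer. The classical Lie method finds such fields from a linear system \cite{Olver}. Bluman and Cole \cite{BC} noticed that it is enough for the field to preserve the equation together with its own invariant surface condition. The determining equations of this \emph{nonclassical method} are nonlinear, but they can give reductions that the Lie method misses. The Boussinesq equation \cite{CK,LW} and the Kadomtsev--Petviashvili (KP) equation \cite{CW} are the standard examples.

Our subject is the \emph{Bogoyavlenskii--Kadomtsev--Petviashvili equation} (BKP)
\begin{equation}\label{BKP}
\Delta[u]:=u_{xxt}+F[u]=0,\qquad
F[u]:=u_{xxxxy}+8u_xu_{xxy}+12u_{xx}u_{xy}+4u_{xxx}u_y+\sigma u_{yyy},
\end{equation}
with $\sigma=\pm1$. Up to scaling, it is the fourth flow of the KP hierarchy. For $\sigma=-1$ it has the Lax pair \cite{EH,ELS}
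\begin{equation}\label{Lax}
i\psi_y+\psi_{xx}+2u_x\psi=0,\qquad
\psi_t=2i\psi_{yy}-4u_y\psi_x+(2u_{xy}+2i\omega_y)\psi,\qquad \omega_x=u_y .
\end{equation}

The Lie symmetries of \eqref{BKP} were found by Orlov and Winternitz \cite{OW}. Est\'evez, Lejarreta and Sard\'on \cite{ELS} extended them to \eqref{Lax} and reduced the problem to $1+1$ dimensions. They obtained the Korteweg--de Vries equation (KdV) and the stationary equation $F[U]=0$, both with a constant spectral parameter, and applied the Lie method again to the latter. They also reported, without printing the calculations, that the nonclassical method adds nothing in two situations: for \eqref{BKP} when the field has a $t$-component, and for a two-component form of the stationary equation, taken with its Lax pair, when the field has a $y$-component.

More recently, Han and Liu \cite{HL} applied the direct method of \cite{CK} to an extended BKP equation. We know that paper only from part of its abstract, so particular reductions may overlap with ours. The direct method prescribes the shape of the ansatz, while the classifications below cover arbitrary point fields.

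It is stressed in \cite{ELS} that nonisospectral problems are unusual among reductions to $1+1$ dimensions. We show that \eqref{Lax} has such a reduction, and that it comes from a symmetry outside the Lie algebra.

In Section 2 we find all nonclassical symmetries of \eqref{BKP} (Theorem \ref{T1}). Section 3 contains the reductions and the nonisospectral Lax pair. In Section 3.1 we classify the nonclassical symmetries of $F[U]=0$ that have a $y$-component (Theorem \ref{T2}). Most of them are not Lie symmetries, and they lead to the Painlev\'e equations $P_{\rm I},\dots,P_{\rm V}$. The last section summarizes the results and their limits.

\section{The nonclassical symmetry search}

All functions are holomorphic, and the classifications are local near a generic point. A dot means $d/dt$, the operators $D_x,D_y,D_t$ are total derivatives, and $u_k=\p_x^ku$. We consider fields
\[
Q=\xi_1\p_x+\xi_2\p_y+\xi_3\p_t+\eta\,\p_u,\qquad (\xi_1,\xi_2,\xi_3)\ne0,
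\]
whose coefficients depend on $x,y,t,u$, up to multiplication by a nonvanishing function. The method has the following steps.
\begin{enumerate}
\item Normalize one nonzero $\xi_j$ to $1$.
\item Use $\xi_1u_x+\xi_2u_y+\xi_3u_t=\eta$ and its differential consequences to eliminate from $\Delta$ all derivatives involving the $j$th variable. Call the result $\tilde\Delta$.
\item Let $\delta$ be the prolongation of $Q$, acting on the remaining jet variables. By definition, $Q$ is a \emph{nonclassical symmetry} if $\delta\tilde\Delta=0$ whenever $\tilde\Delta=0$. Since $\tilde\Delta$ will be affine in a leading derivative, this reads $\delta\tilde\Delta=\mu\tilde\Delta$ for some function $\mu$.
\item When convenient, pass to coordinates in which $Q=\p_s$. The condition then says that the invariant ansatz gives an equation which, divided by the coefficient of its leading derivative, does not contain $s$ \cite{ZTP}.
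\end{enumerate}

The Lie symmetries of \eqref{BKP} are \cite{OW,ELS}
\begin{equation}\label{Lie}
A_3\p_t+\Big(\frac{\dot A_3}4x+A_1\Big)\p_x+\Big(\frac{\dot A_3}2y+A_2\Big)\p_y
+\Big(-\frac{\dot A_3}4u+\frac{\ddot A_3}{16}xy+\frac{\dot A_2}8x+\frac{\dot A_1}4y+B_1\Big)\p_u ,
\end{equation}
where $A_1,A_2,A_3,B_1$ are arbitrary functions of $t$. To normalize our results we use the symmetry transformations
\begin{equation}\label{shift}
u(x,y,t)\mapsto u\big(x-x_0(t),\,y-y_0(t),\,t\big)+\tfrac14\dot x_0\,y+\tfrac18\dot y_0\,x+e(t).
\end{equation}

Two computations will be needed more than once. First, if $C,B,L$ do not depend on $x$, then
\begin{align}
F[Cx^3+Bx^2+Lx]={}&(\sigma C_{yyy}+384CC_y)x^3+(\sigma B_{yyy}+216CB_y+168C_yB)x^2\nonumber\\
&+(\sigma L_{yyy}+96CL_y+48C_yL+80BB_y)x+24BL_y+16B_yL.\label{cubic}
\end{align}
The second concerns a scaling ansatz. For a function $V(z)$ we write $G=zV$ and
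\[
M[V]=G^{(5)}+8V'G'''+12V''G''+4V'''G'=\big(G''''+8V'G''+4V''G'\big)' .
\]

\begin{lemma}\label{L}
Let $\theta(y)$ be nonconstant, $w=\theta^2$, $z=\theta x$ and $u=\theta V(z)+P(x,y)$. Then $F[u]/(\theta^4\theta_y)-M[V]$ is affine in $V,V',V'',V'''$. If its coefficients of $V'''$ and $V''$ depend only on $z$, then, after a function of $z$ is absorbed into $V$,
\begin{equation}\label{wP}
w_y^2=k_0w^4+k_1w^2+k_2,\qquad
P=\frac{\sigma}{96}\Big(k_0w^2-k_1-\frac{3k_2}{w^2}\Big)x^3+\frac{\ell x}{w}+e
\end{equation}
with constants $k_0,k_1,k_2,\ell,e$. Conversely, \eqref{wP} implies
\begin{equation}\label{FI}
F[u]=\theta^4\theta_y\Big(M[V]+\tfrac23\sigma k_0(z^3V)'''+\tfrac23k_0^2z^3\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\log\theta$, $\rho(s)=\theta_y^2/\theta^6$ and $P=\theta p(z,s)$. We have
\begin{gather*}
\theta_{yy}/\theta^5=\tfrac12\rho_s+3\rho,\qquad
\theta_{yyy}/(\theta^4\theta_y)=\tfrac12\rho_{ss}+\tfrac{11}2\rho_s+15\rho,\\
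u_y=\theta_y\big(G'+(zp)_z+p_s\big),\qquad
\p_y^3(\theta V)=\theta_{yyy}G'+3\theta_y\theta_{yy}xG''+\theta_y^3x^2G'''.
\end{gather*}
Hence $F[u]=\theta^4\theta_y\big(M[V]+\sum_{j=0}^3\Gamma_jV^{(j)}\big)+F[P]$, where
\begin{align*}
\Gamma_3&=12zp_z+4p+4p_s+\sigma\rho z^3,\\
\Gamma_2&=24zp_{zz}+48p_z+12p_{zs}+\sigma\big(\tfrac32\rho_s+12\rho\big)z^2,\\
\Gamma_1&=12zp_{zzz}+48p_{zz}+8p_{zzs}+\sigma\big(\tfrac12\rho_{ss}+\tfrac{17}2\rho_s+33\rho\big)z,\\
\Gamma_0&=4p_{zzz}+\sigma\big(\tfrac12\rho_{ss}+\tfrac{11}2\rho_s+15\rho\big).
\end{align*}
Suppose that $\Gamma_3$ and $\Gamma_2$ are free of $s$. Then so is $\Gamma_2-3\p_z\Gamma_3=-12zp_{zz}+\frac32\sigma(\rho_s+2\rho)z^2$. Up to a function of $z$, therefore,
\[
p=\tfrac{\sigma}{48}(\rho_s+2\rho)z^3+p_1(s)z+p_0(s).
\]
This gives
\[
\Gamma_3=\Pi z^3+4(p_1'+4p_1)z+4(p_0'+p_0),\qquad \Pi=\tfrac\sigma{12}(\rho_{ss}+12\rho_s+32\rho).
\]
The three coefficients must be constant. Thus $4\rho=k_0+k_1w^{-2}+k_2w^{-4}$ and $\Pi=\frac23\sigma k_0$. Up to absorbable constants, $p_1=\ell\theta^{-4}$ and $p_0=e/\theta$. Since $w_y^2=4w^4\rho$, we obtain \eqref{wP}.

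Conversely, \eqref{wP} gives $(\Gamma_3,\Gamma_2,\Gamma_1,\Gamma_0)=\Pi\,(z^3,9z^2,18z,6)$, so the linear terms add up to $\Pi(z^3V)'''$. Write $P=Cx^3+Lx+e$. From
\[
(w^2)_{yy}=6k_0w^4+4k_1w^2+2k_2,\qquad (w^{-2})_{yy}=6k_2w^{-4}+4k_1w^{-2}+2k_0
\]
we get $\sigma C_{yy}+192C^2=k_0^2w^4/12+\text{const}$. From
\[
L_{yyy}=(6k_2w^{-2}+k_1)L_y,\qquad 48\sigma C_yL=-(k_0w^2+3k_2w^{-2})L_y
\]
we get $\sigma L_{yyy}+96CL_y+48C_yL=0$. By \eqref{cubic}, $F[P]=\frac13k_0^2w^3w_yx^3=\frac23k_0^2\theta^4\theta_yz^3$.
\end{proof}

We now treat the three normalizations of $Q$.

\paragraph{Case I. $\xi_3\neq0$.}
Write $Q=\p_t+\xi\p_x+\zeta\p_y+\eta\p_u$, so that $\tilde\Delta=F[u]+D_x^2(\eta-\xi u_x-\zeta u_y)$. Apart from $u_{xxxxy}$, every term has order at most three. So the terms of order four and five in $\delta\tilde\Delta$ all come from $\delta u_{xxxxy}$.

The coefficients of $u_{xxxxx}$ and $u_{xxxyy}$ are $-D_y\xi$ and $-4D_x\zeta$. Hence $\xi=\xi(x,t)$, $\zeta=\zeta(y,t)$ and $\mu=\eta_u-4\xi_x-\zeta_y$. The fourth-order terms are then $(D_y\eta_u)u_{xxxx}+(4D_x\eta_u-6\xi_{xx})u_{xxxy}$. Their vanishing gives
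\[
\eta=\alpha(x,t)u+\beta(x,y,t),\qquad 2\alpha_x=3\xi_{xx}.
\]
The coefficients of $u_{xxx}u_y$ and $u_{yyy}$ give $2\alpha-3\xi_x-\zeta_y=\mu=\alpha-3\zeta_y$. Thus $\alpha=-\xi_x$, $\zeta_y=2\xi_x$ and $\xi_{xx}=0$. With $a,b,c$ functions of $t$,
\[
\xi=ax+b,\quad \zeta=2ay+c,\quad \mu=-7a,\quad
\tilde\Delta=F[u]-\xi u_{xxx}-\zeta u_{xxy}-3au_{xx}+\beta_{xx}.
\]
The coefficients of $u_{xxx}$ and $u_{xxy}$ now give $4\beta_y=\xi_t+4a\xi$ and $8\beta_x=\zeta_t+4a\zeta$. If $\dot A_3=4aA_3$, then $A_3Q$ has the form \eqref{Lie}. This agrees with the report in \cite{ELS}.

\paragraph{Case II. $\xi_3=0$, $\xi_2\ne0$.}
Write $Q=\p_y+\xi\p_x+\eta\p_u$ and $K=\eta-\xi u_1$. Then $\tilde\Delta=u_{xxt}+R$, with
\begin{equation}\label{R}
R=D_x^4K+8u_1D_x^2K+12u_2D_xK+4u_3K+\sigma T .
\end{equation}
Here $T$ is the expression for $u_{yyy}$, which has order at most three and is affine in $u_3$. Neither $R$ nor $\delta R$ contains $t$-derivatives of $u$. Moreover, $\delta u_{xxt}=D_t(\delta u_2)-(D_t\xi)u_3$, where
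\[
\delta u_2=\eta_{xx}+(2\eta_{xu}-\xi_{xx})u_1+(\eta_{uu}-2\xi_{xu})u_1^2-\xi_{uu}u_1^3+(\eta_u-2\xi_x-3\xi_uu_1)u_2 .
\]
The coefficient of $u_{xt}$ is $\p(\delta u_2)/\p u_1$, and it must vanish. Therefore
\begin{equation}\label{lin}
\xi_u=0,\qquad \eta=\alpha u+\beta,\qquad 2\alpha_x=\xi_{xx},\qquad \mu=\alpha-2\xi_x ,
\end{equation}
where $\alpha,\beta$ depend on $x,y,t$. Now $R$ is quadratic in the $u_k$, and each of its products $u_ju_k$ has $j+k\le4$. Also, $\delta u_k-(\alpha-k\xi_x)u_k$ is affine in $u,\dots,u_{k-1}$.

If $\xi\ne0$, then $R$ contains $-\xi u_5$ and $-12\xi u_1u_3$. These two coefficients give
\[
\delta\xi+(\alpha-5\xi_x)\xi=\mu\xi=\delta\xi+(2\alpha-4\xi_x)\xi,
\]
that is,
\begin{equation}\label{lead}
\alpha=-\xi_x,\qquad \delta\xi=(\mu+6\xi_x)\xi .
\end{equation}
Together with \eqref{lin}, this yields $\xi_{xx}=0$ and $\xi_y=2\xi\xi_x$. Hence $\xi=b(t)$ or $\xi=-(x-x_0(t))/(2(y-y_0(t)))$. Including $\xi=0$, there are three subcases.

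\begin{itemize}
\item \emph{Case II.1. $\xi_x\neq0$.} By \eqref{shift} we may take $\xi=-x/(2y)$ and $\alpha=1/(2y)$. The invariant ansatz is $u=\theta V(z,t)+P(x,y,t)$, with $\theta=\sqrt y$ and $z=\theta x$. We have $u_{xxt}=\theta^3V_{zzt}+P_{xxt}$ and $\theta^4\theta_y=\theta^3/2$. So Step 4 and Lemma \ref{L} apply, with $t$ as a parameter, $w=y$ and $(k_0,k_1,k_2)=(0,0,1)$. They force
\[
P=-\frac{\sigma x^3}{32y^2}+\frac{\ell(t)x}{y}+e(t),
\]
and \eqref{shift} removes $e$. Conversely, for this $P$ we have
\begin{equation}\label{red1}
\Delta[u]=\tfrac12\theta^3\big(2V_{zzt}+M[V]\big).
\end{equation}

\item \emph{Case II.2. $\xi=b(t)\ne0$.} Here $\alpha=\mu=0$. Up to terms free of $u$ and its derivatives,
\[
\tilde\Delta=u_{xxt}-bu_5-12b(u_1u_3+u_2^2)+(4\beta-\sigma b^3)u_3+12\beta_xu_2+8\beta_{xx}u_1 .
\]
The coefficients of $u_3$ and $u_2$ in $\delta\tilde\Delta$ give $4\beta_y=8b\beta_x+\dot b$ and $\beta_{xy}=b\beta_{xx}$. Hence $\beta=cx+(2bc+\dot b/4)y+e$, with $c,e$ functions of $t$. If $\dot A_2=8cA_2$ and $A_1=bA_2$, then $A_2Q$ has the form \eqref{Lie}.

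\item \emph{Case II.3. $\xi=0$.} Here $\alpha_x=0$ and $\mu=\alpha$. The terms $\alpha u_4$ and $20\alpha u_1u_2$ of $R$ give $\alpha_y=0$ and $\alpha_y+\alpha^2=0$, so $\alpha=0$. Then
\[
\tilde\Delta=u_{xxt}+4\beta u_3+12\beta_xu_2+8\beta_{xx}u_1+\beta_{xxxx}+\sigma\beta_{yy},
\]
and $\delta\tilde\Delta=0$ is equivalent to $\beta_y=0$ together with
\begin{equation}\label{HS}
\beta_{xxt}+4\beta\beta_{xxx}+20\beta_x\beta_{xx}=0 .
\end{equation}
\end{itemize}

\paragraph{Case III. $\xi_3=\xi_2=0$.}
The invariant ansatz is $u=\Phi(x,y,t,v(y,t))$ with $\Phi_v\ne0$. The only terms of $\Delta[u]$ of order greater than one in $v$ are
\[
\sigma\Phi_vv_{yyy}+3\sigma(\Phi_{vv}v_y+\Phi_{vy})v_{yy}.
\]
By Step 4, $(\log\Phi_v)_{xv}=(\log\Phi_v)_{xy}=0$. After a change of $v$ we therefore have $u=a(x,t)v+P(x,y,t)$, and
\begin{align*}
\Delta[u]={}&\sigma av_{yyy}+a_{xx}v_t+(4aa_{xxx}+20a_xa_{xx})vv_y
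+(a_{xxxx}+8a_{xx}P_x+12a_xP_{xx}+4aP_{xxx})v_y\\
&+(a_{xxt}+8a_xP_{xxy}+12a_{xx}P_{xy}+4a_{xxx}P_y)v+\Delta[P].
\end{align*}
The field $Q$ is a nonclassical symmetry exactly when each coefficient, divided by $a$, is free of $x$. From $v_t$ we get $a_{xx}=m(t)a$. From $vv_y$ we then get that $24ma_x$ is free of $x$, so $m^2a=0$ and $a_{xx}=0$. After rescaling $v$ and using \eqref{shift}, either $a=1$ or $a=x$. Multiples of $a$ in $P$ by functions of $y,t$ are absorbed into $v$.

\begin{itemize}
\item \emph{Case III.1. $a=1$.} The coefficient of $v_y$ gives $P=Cx^3+Bx^2+Lx$, with $C,B,L$ functions of $y,t$. By \eqref{cubic}, $\Delta[P]$ is free of $x$ exactly when
\begin{equation}\label{CBL}
\begin{gathered}
\sigma C_{yyy}+384CC_y=0,\qquad \sigma B_{yyy}+216CB_y+168C_yB=0,\\
\sigma L_{yyy}+96CL_y+48C_yL+80BB_y+6C_t=0 .
\end{gathered}
\end{equation}
\item \emph{Case III.2. $a=x$.} The coefficient of $v_y$ gives $P=Cx^3+c/x+E$, with $C,c,E$ functions of $y,t$. The coefficient of $v$ gives $c_y=0$. Then
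\[
\Delta[P]=(\sigma C_{yyy}+384CC_y)x^3+6C_tx+\sigma E_{yyy}+24CE_y+2c_tx^{-3}-24cE_yx^{-4}.
\]
So the remaining conditions are
\begin{equation}\label{CE}
c=\text{const},\qquad cE_y=0,\qquad \sigma C_{yyy}+384CC_y=0,\qquad \sigma E_{yyy}+24CE_y=0 .
\end{equation}
\end{itemize}

We have proved the following classification.

\begin{theorem}\label{T1}
Up to nonvanishing factors and the transformations \eqref{shift}, the nonclassical symmetries of \eqref{BKP} are exactly the Lie symmetries \eqref{Lie} and the fields
\begin{align*}
Q_1&=\p_y-\frac{x}{2y}\p_x+\Big(\frac{u}{2y}+\frac{\sigma x^3}{8y^3}-\frac{2\ell(t)x}{y^2}\Big)\p_u, &&\ell\text{ arbitrary},\\
Q_2&=\p_y+\beta(x,t)\p_u, &&\text{subject to \eqref{HS}},\\
Q_3&=\p_x+(3Cx^2+2Bx+L)\p_u, &&\text{subject to \eqref{CBL}},\\
Q_4&=\p_x+\Big(\frac{u-E}{x}+2Cx^2-\frac{2c}{x^2}\Big)\p_u, &&\text{subject to \eqref{CE}}.
\end{align*}
\end{theorem}

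Comparison with \eqref{Lie} gives the middle column of Table \ref{Tab1}. The last column is derived in the next section.

\begin{table}[ht]\centering
\begin{tabular}{lll}\toprule
Family & Proportional to a Lie symmetry & Reduced equation\\ \midrule
$Q_1$ & never & KdV master-symmetry flow\\
$Q_2$ & only if $\beta_{xx}=0$ & linear partial differential equation\\
$Q_3$ & only if $C=B=L_{yy}=0$ & linear ordinary differential equation\\
$Q_4$ & never & linear ordinary differential equation\\ \bottomrule
\end{tabular}
\caption{Nonclassical symmetries of the BKP equation.}\label{Tab1}
\end{table}

\section{Reductions to $1+1$ dimensions}

\begin{itemize}
\item \emph{Family $Q_1$.}
\begin{itemize}
\item Reduced variables and field:
\begin{equation}\label{ans1}
z=x\sqrt y,\qquad u=\sqrt y\,V(z,t)-\frac{\sigma x^3}{32y^2}+\frac{\ell(t)x}{y}.
\end{equation}

\item Reduced equation. One integration of \eqref{red1} gives
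\begin{equation}\label{master}
2V_{zt}+z(V_{zzzz}+12V_zV_{zz})+4V_{zzz}+16V_z^2+4VV_{zz}=h(t),
\end{equation}
with $h$ arbitrary. For $h=0$ and $q=2V_z$ this is
\[
-2q_t=z(q_{zzz}+6qq_z)+4q_{zz}+8q^2+2q_z\p_z^{-1}q,
\]
the known master-symmetry flow of KdV (see \cite{Adler20} and its references).

\item Reduced eigenfunction. Let $\sigma=-1$ and $G=zV$. The condition $\omega_x=u_y$ holds for
\[
\omega=\frac{G}{2y}-\frac{x^4}{64y^3}-\frac{\ell x^2}{2y^2}+\omega_0(y,t),\qquad
\p_y\omega_0=\frac{hy^2}4+\dot\ell\log y+\frac{3/16+4\ell^2}{y^2}.
\]
We set $\psi=e^{\Theta}\chi(z,t)$, where $\lambda=\lambda(t)$ and
\[
\Theta=\big(\tfrac14+2i\ell\big)\log y+\frac{i\lambda y^2}2-\frac{ix^2}{8y}-8i\int\ell\lambda\,dt .
\]

\item Reduced Lax pair:
\begin{equation}\label{redLax}
\chi_{zz}+2V_z\chi=\lambda\chi,\qquad
\chi_t=-2(\lambda z+G_z)\chi_z+(G_{zz}-3\lambda)\chi,\qquad
\dot\lambda=h-4\lambda^2 .
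\end{equation}
\end{itemize}

To derive \eqref{redLax}, note first that
\[
i\psi_y+\psi_{xx}+2u_x\psi=ye^\Theta(\chi_{zz}+2V_z\chi-\lambda\chi).
\]
After $\chi_{zz}$ is eliminated, the terms of the second equation in \eqref{Lax} are
\begin{align*}
e^{-\Theta}\psi_t={}&\chi_t+\big(2i\dot\ell\log y+\tfrac i2\dot\lambda y^2-8i\ell\lambda\big)\chi,\\
2ie^{-\Theta}\psi_{yy}={}&-\Big(2\lambda z+\frac{4\ell z}{y^2}+\frac{z^3}{4y^4}\Big)\chi_z-\big(2i\lambda^2y^2+3\lambda+8i\ell\lambda\big)\chi\\
&+\Big(\frac{2\ell-\frac{3i}8-8i\ell^2-iz^2V_z}{y^2}+\frac{(\frac38-i\ell)z^2}{y^4}-\frac{iz^4}{32y^6}\Big)\chi,\\
-4e^{-\Theta}u_y\psi_x={}&\Big(-2G_z+\frac{4\ell z}{y^2}+\frac{z^3}{4y^4}\Big)\Big(\chi_z-\frac{iz}{4y^2}\chi\Big),\\
2u_{xy}+2i\omega_y={}&G_{zz}+\tfrac i2hy^2+2i\dot\ell\log y\\
&+\frac{-2\ell+\frac{3i}8+8i\ell^2+\frac i2zG_z-iG}{y^2}+\frac{(2i\ell-\frac38)z^2}{y^4}+\frac{3iz^4}{32y^6}.
\end{align*}
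The logarithms and the negative powers of $y$ cancel, since $zG_z-G=z^2V_z$. The coefficients of $y^0$ and $y^2$ give the last two equations of \eqref{redLax}.

The compatibility condition of the two equations for $\chi$ is
\[
\dot\lambda+4\lambda^2=2V_{zt}+G_{zzzz}+8V_zG_{zz}+4V_{zz}G_z,
\]
and this is \eqref{master}. The problem is \emph{nonisospectral}: the quadratic term in the equation for $\lambda$ survives every reparametrization of $t$ and every substitution $\lambda\mapsto a(t)\lambda+b(t)$.

As an example, take $\gamma=(4t)^{-1/2}$ and $V=\gamma\tanh(\gamma z+c_0)$. The function $W=V_z$ satisfies
\[
W_{zz}=4\gamma^2W-6W^2,\qquad VW_z=2W(W-\gamma^2),\qquad W_t=-2\gamma^2(2W+zW_z),
\]
so \eqref{master} holds with $h=0$. Hence \eqref{BKP} has the solutions
\begin{equation}\label{soliton}
u=\sqrt{\frac y{4t}}\,\tanh\Big(x\sqrt{\frac y{4t}}+c_0\Big)-\frac{\sigma x^3}{32y^2}+\frac{\ell(t)x}y .
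\end{equation}

\item \emph{Family $Q_2$.}
\begin{itemize}
\item Reduced field: $u=V(x,t)+y\beta(x,t)$.
\item Reduced equation: $V_{xxt}+4\beta V_{xxx}+12\beta_xV_{xx}+8\beta_{xx}V_x+\beta_{xxxx}=0$.
\end{itemize}
Condition \eqref{HS} is the $x$-derivative of an equation in Calogero's solvable class \cite{Cal}, and it is integrated along characteristics. If $X_t(s,t)=4\beta(X,t)$, then
\[
(X_s^2)_{tt}=8(\beta_{xt}+4\beta\beta_{xx}+8\beta_x^2)X_s^2 .
\]
So \eqref{HS} is equivalent to the linear equation $(X_s^2)_{tt}=f(t)X_s^2$ for some function $f$.

\item \emph{Family $Q_3$.}
\begin{itemize}
\item Reduced field: $u=v(y,t)+Cx^3+Bx^2+Lx$.
\item Reduced equation: $\sigma v_{yyy}+24Cv_y+24BL_y+16B_yL+2B_t=0$.
\end{itemize}

\item \emph{Family $Q_4$.}
\begin{itemize}
\item Reduced field: $u=xv(y,t)+Cx^3+c/x+E$.
\item Reduced equation: $\sigma v_{yyy}+96Cv_y+48C_yv+6C_t=0$.
\end{itemize}
In the last two families, either $C_y=0$ or $C=-\frac{\sigma}{32}\wp\big(y-y_0(t);g_2(t),g_3(t)\big)$. The remaining differential equations in \eqref{CBL} and \eqref{CE} are linear when solved in order.
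\end{itemize}

\subsection{Second search: reduction of the stationary equation}

We now consider $F[U]=0$ with $U=U(x,y)$. Every Lie reduction with $A_3\neq0$ leads to this equation \cite{ELS}, so each of its solutions generates solutions of \eqref{BKP} with arbitrary functions of $t$. The computation of Case I, with the $t$-terms deleted, shows that its Lie algebra is spanned by
\begin{equation}\label{Lie2}
\p_x,\qquad \p_y,\qquad \p_U,\qquad x\p_x+2y\p_y-U\p_U .
\end{equation}

As in \cite{ELS}, we take the $y$-component to be nonzero, and we write $u$ for $U$ in the computations. Then $Q=\p_y+\xi\p_x+\eta\p_u$, and the condition is $\delta R=\mu R$ with $R$ given by \eqref{R}. The term $u_{xxt}$ is absent, so \eqref{lin} is no longer available.

Suppose first that $\xi\ne0$, and write $R=-\xi u_5+R_0$. The multiplier $\mu$ depends only on $x,y,u,u_1$. Both $R_0$ and $\delta R_0$ are affine in $(u_3,u_4)$, while $\delta u_5$ contains $-10\xi_uu_3^2$. Hence $\xi_u=0$, and $\mu$ is free of $u_1$.

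Give $u_k$ the weight $k$. Then $R_0$ and $\delta R_0$ have weight at most four, while $\delta u_5$ contains $10\eta_{uu}u_2u_3$. Hence $\eta=\alpha u+\beta$, and the derivation of \eqref{lead} applies. With $\alpha=-\xi_x$, the quadratic part of $-R/4$ is
\[
3\xi(u_1u_3+u_2^2)+\xi_x(uu_3+12u_1u_2)+3\xi_{xx}(uu_2+2u_1^2)+2\xi_{xxx}uu_1,
\]
and $\delta u_k=\p_x^k\beta-D_x^{k+1}(\xi u)+\xi u_{k+1}$. Put $\tilde\mu=\mu+3\xi_x$. The coefficients of $u_1u_3$, $uu_3$ and $u_1^2$ give, respectively,
\[
\xi_y=2\xi\xi_x+\tilde\mu\xi,\qquad
\xi_{xy}=2\xi_x^2+2\xi\xi_{xx}+\tilde\mu\xi_x,\qquad
\xi_{xxy}=(\tilde\mu+7\xi_x)\xi_{xx}+\xi\xi_{xxx}.
\]
The first two equations imply $\tilde\mu_x=0$. The first and third then imply $\xi\xi_{xxx}=\xi_x\xi_{xx}$, so $\xi_{xx}=m(y)\xi$. The third becomes $m_y=6m\xi_x$. Its $x$-derivative is $0=6m^2\xi$, so $m=0$.

Thus $\xi_{xx}=0$ and $\xi_y=(2\xi_x+\tilde\mu)\xi$, where the bracket depends only on $y$. So $\xi$ is a function of $y$ times an affine function of $x$ with constant coefficients. After a translation of $x$, and including $\xi=0$, three cases remain.

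\paragraph{Case I. $\xi=-x\theta_y/\theta\ne0$.}
Here $\alpha=\theta_y/\theta$, so the invariant ansatz is that of Lemma \ref{L}. By Step 4, $Q$ is a nonclassical symmetry exactly when \eqref{wP} holds.

\paragraph{Case II. $\xi=-\phi_y(y)\ne0$.}
Put $z=x+\phi$, $s=\phi$, $\rho(s)=\phi_y^2$ and $\mathcal D=\p_z+\p_s$. The ansatz is $u=V(z)+p(z,s)$. At fixed $x$,
\[
\p_y=\phi_y\mathcal D,\qquad \p_y^3=\phi_y\big(\rho\mathcal D^3+\tfrac32\rho_s\mathcal D^2+\tfrac12\rho_{ss}\mathcal D\big).
\]
Therefore $F[u]=\phi_y\big(V^{(5)}+12(V'V'')'+\sum_{j=1}^3\Gamma_jV^{(j)}\big)+F[p]$, where
\begin{gather*}
\Gamma_3=12p_z+4p_s+\sigma\rho,\qquad \Gamma_2=24p_{zz}+12p_{zs}+\tfrac32\sigma\rho_s,\\
\Gamma_1=12p_{zzz}+8p_{zzs}+\tfrac12\sigma\rho_{ss}.
\end{gather*}
Since $\Gamma_3$ must be a function of $z$, we can make it vanish by adding a function of $z$ to $p$. Then
\[
p=f(z-3s)-\frac\sigma4\int\rho\,ds,\qquad \Gamma_2=\tfrac32\sigma\rho_s-12f''.
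\]
The condition $\p_s\Gamma_2=0$ reads $24f'''(z-3s)=-\sigma\rho_{ss}(s)$, so both sides are constant. Writing $\rho_{ss}=2\kappa$, we obtain
\begin{equation}\label{phi}
\phi_{yy}=\kappa\phi+\kappa_1,\qquad f'''=-\frac{\sigma\kappa}{12},\qquad
\Gamma_2=g(z):=\sigma\kappa z+3\sigma\kappa_1-12f''(0).
\end{equation}
These conditions are also sufficient. Indeed, $\Gamma_1=2\sigma\kappa=2g'$, and
\[
\mathcal Dp=-2f'-\tfrac\sigma4\rho,\qquad \mathcal D^2p=4f''-\tfrac\sigma4\rho_s,\qquad \mathcal D^3p=\tfrac{\sigma}6\kappa .
\]
In $F[p]/\phi_y$ the terms in $f'$ and in $\rho$ cancel. What remains is
\[
F[p]/\phi_y=-24f''^2+6\sigma\rho_sf''-\tfrac38\rho_s^2=-\tfrac16g^2 .
\]

\paragraph{Case III. $\xi=0$.}
The ansatz is $u=\Phi(x,y,V(x))$. Suppose that $\eta_u\ne0$, that is, $\Phi_{yV}\ne0$. The coefficients of $V''''$ and $V''^2$ in $F[u]$ are $\Phi_{yV}$ and $3\Phi_{yVV}$, and their ratio must be free of $y$. After a change of $V$ we may therefore assume $\Phi_y=a(x,y)\big(V+m(x,y)\big)$ with $a\ne0$. The coefficients of $V'''$ and $V'V''$, divided by $a$, are then
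\[
4a_x/a+4\Phi_V(V+m)\qquad\text{and}\qquad 20\Phi_V+12\Phi_{VV}(V+m).
\]
Both must be free of $y$. Applying $\p_V\p_y$ to the first and $\p_y$ to the second gives $a+\Phi_{VV}m_y=0$ and $20a+12\Phi_{VV}m_y=0$. So $a=0$, a contradiction.

Hence $\eta=\eta(x,y)$. If $\eta=0$, then $Q=\p_y$. Otherwise the terms $4\eta V'''+12\eta_xV''$ show that $\eta_x/\eta$ is free of $y$. The ansatz is then $u=V(x)+Y(y)b(x)$, and
\[
F[u]/Y_y=4bV'''+12b'V''+8b''V'+b''''+Y(4bb'''+20b'b'')+\sigma b\,Y_{yyy}/Y_y .
\]
This is free of $y$ exactly when, for some constants $\kappa,\kappa_1$,
\begin{equation}\label{bY}
4bb'''+20b'b''=\kappa b,\qquad \sigma Y_{yyy}+\kappa YY_y=\kappa_1Y_y .
\end{equation}

A field $Q$ is determined by its two invariants, so we can state the result in terms of ans\"atze.

\begin{theorem}\label{T2}
Up to nonvanishing factors and translations of $x$ and $U$, the nonclassical symmetries of $F[U]=0$ with nonzero $y$-component are exactly $\p_y$ and the fields of the following three reductions.
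\begin{itemize}
\item[\rm I.] Let $w(y)$ be a nonconstant solution of $w_y^2=k_0w^4+k_1w^2+k_2$, and let $\ell$ be a constant. Then
\begin{gather}
z=x\sqrt w,\qquad U=\sqrt w\,V(z)+\frac{\sigma}{96}\Big(k_0w^2-k_1-\frac{3k_2}{w^2}\Big)x^3+\frac{\ell x}w,\nonumber\\
M[V]+\tfrac23\sigma k_0(z^3V)'''+\tfrac23k_0^2z^3=0.\label{odeI}
\end{gather}
\item[\rm II.] Let $\phi(y)$ be nonconstant, and let $\phi,f,g$ satisfy \eqref{phi}. Then
\begin{gather}
z=x+\phi,\qquad U=V(z)+f(x-2\phi)-\frac\sigma4\int\phi_y^3\,dy,\nonumber\\
V^{(5)}+12(V'V'')'+gV''+2g'V'=\tfrac16g^2.\label{odeII}
\end{gather}
\item[\rm III.] Let $b(x)\ne0$ and a nonconstant $Y(y)$ satisfy \eqref{bY}. Then
\[
U=V(x)+Y(y)b(x),\qquad 4bV'''+12b'V''+8b''V'+b''''+\kappa_1b=0 .
\]
\end{itemize}
\end{theorem}

Comparison with \eqref{Lie2} shows that the field is proportional to a Lie symmetry only in the following cases: $k_1=k_2=\ell=0$ in family I, $\phi_{yy}=f''=0$ in family II, and $bY_y$ constant in family III. In particular, the nonclassical symmetries of the scalar stationary equation do not coincide with its classical ones. For generic $k_0,k_1,k_2$, the similarity variable of family I contains a Jacobi elliptic function, and its modulus is arbitrary.

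We now integrate the two nonlinear reduced equations.

\begin{itemize}
\item \emph{Family I.} Put $\nu=\sigma k_0/4$ and $r=z^2$. Integrating \eqref{odeI} once and writing the result for $G=zV$ as a function of $r$ gives
\begin{multline*}
16r^2G_{rrrr}+48rG_{rrr}+12G_{rr}+96rG_rG_{rr}+16G_r^2-32GG_{rr}\\
+\tfrac83\nu(4r^2G_{rr}+10rG_r+2G)+\tfrac83\nu^2r^2=\text{const}.
\end{multline*}
The substitution $G=2S(r)-\frac18-\frac16\nu r^2$ turns this into
\[
r^2S''''+3rS'''+S''+12rS'S''+2S'^2-4SS''-\nu(r^2S''+rS'-S)=\tfrac12c_1 .
\]
A second integration gives
\[
r^2S'''+rS''+6rS'^2-4SS'-\nu r(rS'-S)=\tfrac12(c_1r+c_2).
\]
Multiplying by $2S''$ and integrating once more, we reach
\begin{equation}\label{SD}
(rS'')^2+4S'^2(rS'-S)=\nu(rS'-S)^2+c_1(rS'-S)+c_2S'+c_3,
\end{equation}
with arbitrary constants $c_1,c_2,c_3$. Conversely, each solution of \eqref{SD} with $S''\ne0$ solves the preceding equations. It therefore gives the solution
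\begin{equation}\label{sol}
U=\frac{2S(wx^2)-\frac18}{x}-\frac\sigma{96}\Big(3k_0w^2+k_1+\frac{3k_2}{w^2}\Big)x^3+\frac{\ell x}{w}.
\end{equation}

Equation \eqref{SD} belongs to the class studied in \cite{CS}. If $\nu\ne0$, a rescaling of $r$ makes $\nu=1$. Then $H=S-c_1/2$ satisfies Okamoto's $\sigma$-form of $P_{\rm V}$ \cite{Ok},
\[
(rH'')^2=(H-rH'+2H'^2)^2-4\prod_{j=1}^4(H'+v_j),\qquad \sum_{j=1}^4v_j=0 .
\]
Here the elementary symmetric functions $e_j$ of the $v_j$ are fixed by $c_1=-2e_2$, $c_2=-4e_3$ and $c_3=e_2^2-4e_4$.

If $\nu=0$ and $c_1\neq0$, a rescaling makes $c_1=1$. Then \eqref{SD} is the $\sigma$-form of $P_{\rm III}$ \cite{Ok},
\[
(rS'')^2+(4S'^2-1)(rS'-S)+v_1v_2S'=\tfrac14(v_1^2+v_2^2).
\]
In both cases the parameters of the Painlev\'e equation are unrestricted.

\item \emph{Family II.} For $W=12V'$, equation \eqref{odeII} becomes
\[
W''''+WW''+W'^2+gW'+2g'W=2g^2,
\]
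where $g$ can be any polynomial of degree at most one. Clarkson and Kruskal \cite{CK} obtained this equation from the Boussinesq equation. They showed that it is solved in terms of $P_{\rm IV}$ if $g'\ne0$, of $P_{\rm II}$ if $g$ is a nonzero constant, and of $P_{\rm I}$ or elliptic functions if $g=0$.
\end{itemize}

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Family & Condition & Reduced equation & Reached by a Lie member\\ \midrule
I & $k_0\ne0$ & $P_{\rm V}$ & only if $k_1=k_2=\ell=0$\\
I & $k_0=0$ & $P_{\rm III}$ (for $c_1\neq0$) & never\\
II & $g'\ne0$ & $P_{\rm IV}$ & never\\
II & $g=\text{const}\ne0$ & $P_{\rm II}$ & never\\
II & $g=0$ & $P_{\rm I}$ or elliptic & only if $\phi_{yy}=0$\\
III & & linear & only if $bY_y$ is constant\\ \bottomrule
\end{tabular}
\caption{Reductions of the stationary BKP equation.}
\end{table}

A field outside the Lie algebra might still produce only solutions that are invariant under some Lie symmetry. This does not happen for $Q_1$ or for families I and II. Observe that $w$ is transcendental if $k_1\ne0$ or $k_0k_2\ne0$, and that $\phi$ is transcendental if $\kappa\neq0$.

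\begin{proposition}
\emph{(a)} If $\ell$ is not constant, the solution \eqref{soliton} is invariant under no nonzero field \eqref{Lie}.

\emph{(b)} In families I and II of Theorem \ref{T2}, suppose that $w$, respectively $\phi$, is transcendental and that $V$ has a pole at some $z_0\ne0$. Then $U$ is invariant under no nonzero field in the span of \eqref{Lie2}. As a solution of \eqref{BKP}, it is invariant only under the constant multiples of $\p_t$.
\end{proposition}

\begin{proof}
A Lie symmetry that fixes a solution is tangent to its polar set. Otherwise $\xi_1u_x+\xi_2u_y+\xi_3u_t$ would have a pole of higher order than $\eta$, which is affine in $u$.

(a) The solution has poles on a surface $x^2y=ct$ with $c\ne0$. Tangency of \eqref{Lie} means
\[
c(t\dot A_3-A_3)+2cA_1t/x+A_2x^2=0,
\]
so $A_1=A_2=0$ and $A_3=kt$ with $k$ constant. The first two terms of \eqref{soliton} are invariant under the scaling $A_3=t$. The invariance condition therefore reduces to $B_1=kt\dot\ell\,x/y$, which gives $k=B_1=0$.

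(b) The polar curve is $x=z_0w^{-1/2}$ or $x=z_0-\phi$, so $x$ is a transcendental function of $y$ on it. For each fixed $t$, tangency is an equation $(2ay+c)\,dx/dy=ax+b$. Unless $a=b=c=0$, every solution of this equation is algebraic. So the $x$- and $y$-components of the field vanish, and the invariance condition then removes its $u$-component.
\end{proof}

\section{Conclusions and final comments}

We have carried out both stages of the symmetry search of \cite{ELS} with nonclassical symmetries in place of classical ones. In $2+1$ dimensions the classification is complete. Fields with a $t$-component are proportional to Lie symmetries, and the other normalizations give four further families. The family $Q_1$ reduces the Lax pair to the nonisospectral problem \eqref{redLax}, and it yields solutions with no Lie symmetry.

For the stationary equation, the nonclassical symmetries with a $y$-component form three families, which reach $P_{\rm I},\dots,P_{\rm V}$. The reductions to $P_{\rm II}$, $P_{\rm III}$ and $P_{\rm IV}$ come only from non-Lie fields.

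That self-similar reductions of the KP hierarchy lead to $P_{\rm IV}$ and $P_{\rm V}$ is known \cite{Noumi}. So is the link between Painlev\'e equations and Schr\"odinger operators with symmetry or ladder operators of order three or four \cite{VS,Adler94,FN}. That link suggested the shape of families I and II, although the proofs do not use it. The reduced equations themselves are known as well. What is added here is the two classifications, the non-Lie ans\"atze that lead to these equations, and the reduction of \eqref{Lax} to \eqref{redLax}.

Two questions are left open. We have not classified the nonclassical symmetries of the stationary equation whose $y$-component vanishes. Also, Theorem \ref{T2} concerns the scalar equation alone. We have not examined which of its fields extend to the stationary Lax pair, which is the setting of the second report in \cite{ELS}.

\end{document}
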